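\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\title{Voting models for semilinear parabolic equations\\ with Lipschitz nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An, Henderson and Ryzhik represented solutions to $u_t=\Delta u+f(u)$ by a vote on the tree of a branching Brownian motion (BBM), for polynomials $f$ that vanish at $0$ and $1$. We show that every Lipschitz $f$ vanishing at these points has a random outcome voting model, in which finitely many particles almost surely decide the vote. This extends to exactly those moduli of continuity that satisfy Osgood's condition. For Lipschitz $f$, the BBM can be chosen non-explosive if and only if an explicit series, built from the errors of best polynomial approximation of $f$, diverges. The series diverges for all $f\in C^{1,1}$ but not for all $f\in C^{1,\gamma}$, $\gamma<1$. Finally, a random threshold model exists if and only if $f$ is absolutely continuous and $f'$ has a lower semicontinuous version.
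\end{abstract}

\section{Introduction}

The semilinear parabolic equation
\begin{equation}\label{pde}
u_t=\Delta u+f(u),\qquad u(0,x)=g(x),\qquad t>0,\ x\in\R^d,
\end{equation}
with $0\le g\le1$ and
\begin{equation}\label{zeros}
f(0)=f(1)=0,
\end{equation}
describes a competition between two equilibria. Its solutions lie between $0$ and $1$, and one may ask whether they are the probabilities of natural events. McKean~\cite{McK} found such an event for the Fisher-KPP nonlinearity $u-u^2$, using branching Brownian motion (BBM). Etheridge, Freeman and Penington~\cite{EFP} treated the Allen-Cahn equation by letting the particles of a ternary BBM vote, with each parent following the majority of its children.

An, Henderson and Ryzhik~\cite[Theorems 3.2 and 3.3]{AHR} proved that every polynomial satisfying \eqref{zeros} arises in this way if the voting is randomized. They used two schemes: the random outcome model, also studied by O'Dowd~\cite{OD}, and the random threshold model of~\cite{KRZ}. A parallel result in population genetics is in~\cite{CHS}. With a bounded number of children one obtains only polynomials. This leaves out, for instance, the ignition and Arrhenius nonlinearities
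\begin{equation}\label{comb}
f(u)=(u-u_0)_+(1-u),\quad 0<u_0<1,\qquad\text{and}\qquad f(u)=e^{-1/u}(1-u).
\end{equation}

The closest work beyond polynomials is that of Koskela, {\L}atuszy\'nski and Span\`o~\cite{KLS}. They observed that the Bernoulli factory of Keane and O'Brien~\cite{KO} gives a voting rule, with an unbounded number of children, for a large class of continuous nonlinearities, and they state the resulting representation in \cite[Theorem 4]{KLS}. Their argument takes for granted that the votes can be passed from the leaves to the root. However, such a BBM may explode, and on an infinite tree the rules need not determine the vote of the root. Both things happen within their class. We will see that \emph{every} voting model for the ignition nonlinearity is explosive, and that for some continuous nonlinearities no model determines the vote.

In this paper, we determine when these difficulties can be overcome. Call a model \emph{decisive} if the vote of the root is almost surely fixed by a finite part of the tree. Theorem~\ref{thm:osgood} shows that every Lipschitz $f$ satisfying \eqref{zeros} has a decisive random outcome model, which then represents the solution to \eqref{pde} for all $t$ and $g$. Subject to a necessary condition at the endpoints, the same is true for all $f$ with a given modulus of continuity $\omega$ if and only if $\int_0^1 d\delta/\omega(\delta)=\infty$.

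One may insist, as in~\cite{AHR}, that the whole tree be finite. Let $E_m(f)$ be the uniform distance on $[0,1]$ from $f$ to the polynomials of degree at most $m$. Theorem~\ref{thm:finite} says that a Lipschitz $f$ satisfying \eqref{zeros} has a voting model on a non-explosive BBM if and only if
\begin{equation}\label{series}
\sum_{M=1}^\infty\frac{1}{M\Lambda_f(M)}=\infty,\qquad\text{where}\quad \Lambda_f(M)=1+\sum_{m=1}^M mE_m(f).
\end{equation}
This holds for all $f\in C^{1,1}$, and the single offspring law $p_n=1/(n(n-1))$ serves that entire class. No class $C^{1,\gamma}$ with $\gamma<1$ is sufficient.

The two schemes of~\cite{AHR} represent the same polynomials, but in general they differ. Theorem~\ref{thm:threshold} characterizes the nonlinearities of random threshold models by the lower semicontinuity of $f'$. This covers all piecewise $C^1$ functions, but not all Lipschitz ones. For threshold models on finite trees, we find the sharp H\"older class, which is $C^{2,1}$. In this one case we do not have a criterion for individual $f$.

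The link between smoothness and the number of tosses used by a Bernoulli factory is due to Nacu and Peres~\cite{NP} and Holtz, Nazarov and Peres~\cite{HNP}, and our lower bounds are in their spirit. The characterization in~\cite{HNP} concerns non-integer H\"older exponents and functions with values in $(0,1)$. Explosion is decided at the integer exponent $2$, by logarithmic corrections, and our rules must reach $0$ and $1$.

Section~\ref{sec:setup} defines the vote on a possibly infinite tree and collects the tools. Section~\ref{sec:main} contains the constructions and the theorems, including one that removes assumption \eqref{zeros}. Section~\ref{sec:examples} gives the examples that show sharpness. Throughout, Brownian motion has generator $\Delta$, the symbol $\|\cdot\|$ is the supremum norm on $[0,1]$, and $C^{k,1}$ is the class of functions on $[0,1]$ with a Lipschitz $k$-th derivative.

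\section{Voting on branching Brownian motion with unbounded offspring}\label{sec:setup}

\subsection{The models and their nonlinearities}

A \emph{random outcome voting model} consists of a rate $\beta>0$, a law $p_n=\Pm(N=n)$ on the integers $n\ge2$, and numbers $\alpha_{kn}\in[0,1]$, $0\le k\le n$, with $\alpha_{0n}=0$ and $\alpha_{nn}=1$. Start a BBM from $x\in\R^d$ in which each particle is replaced at rate $\beta$ by an independent number of children, distributed as $N$. Give each particle its own independent uniform variable $U\in(0,1)$.

Fix $t>0$ and a Borel function $g:\R^d\to[0,1]$, and let $\cT(t)$ be the tree of particles born by time $t$. A particle that is alive at time $t$, at a position $y$, votes $\one(U\le g(y))$. A particle that has branched into $n$ children, of which $k$ vote $1$, votes $\one(U\le\alpha_{kn})$. If $\alpha_{kn}$ is non-decreasing in $k$, the parent votes $1$ exactly when $k$ reaches the threshold $\min\{i:U\le\alpha_{in}\}$. We then speak of a \emph{random threshold voting model}. These are the models of~\cite{AHR}, except that $N$ need not be bounded.

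Let $B_{k,n}(u)=\binom nk u^k(1-u)^{n-k}$. An \emph{$n$-rule} is a polynomial $\sum_k\alpha_kB_{k,n}$ with $\alpha_k\in[0,1]$, $\alpha_0=0$ and $\alpha_n=1$. It is \emph{monotone} if $\alpha_k$ is non-decreasing. We say that $f$ \emph{has} a given model if
\begin{equation}\label{nonlin}
f(u)=\beta(h(u)-u),\qquad h(u)=\sum_{n\ge2}p_n\sum_{k=0}^n\alpha_{kn}B_{k,n}(u).
\end{equation}
The series converges uniformly and $0\le h\le1$. Hence, such an $f$ is \emph{admissible}: it is continuous, satisfies \eqref{zeros}, and for some $K>0$ obeys
\begin{equation}\label{adm}
-Ku\le f(u)\le K(1-u).
\end{equation}
Every Lipschitz function satisfying \eqref{zeros} is admissible.

The $n$-rules form a convex set, as do the monotone ones. Thus, to construct a model it is enough to write
\begin{equation}\label{mix}
f(u)=\sum_j r_j(P_j(u)-u),\qquad r_j>0,\qquad \beta=\sum_jr_j<\infty,
\end{equation}
where $P_j$ is an $n_j$-rule, $n_j\ge2$. Then $N$ has the law of $n_J$, with $\Pm(J=j)=r_j/\beta$. Multiplying $f$ by a positive constant only changes $\beta$.

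By a solution to \eqref{pde} we mean a Borel function with values in $[0,1]$ that satisfies Duhamel's formula. Under \eqref{nonlin}, this is equivalent to $u=\Phi[h(u)]$, where
\[
\Phi[F](t,\cdot)=e^{t(\Delta-\beta)}g+\beta\int_0^te^{s(\Delta-\beta)}F(t-s,\cdot)\,ds.
\]

\subsection{Explosion and decisive votes}\label{sec:decisive}

A model is \emph{non-explosive} if $\cT(t)$ is almost surely finite for every $t$. By the classical criterion \cite[Chapter V, Theorem 9.1]{Har}, this happens if and only if
\[
\int_0^{1/2}\frac{ds}{1-s-\E(1-s)^N}=\infty.
\]
For $n\ge2$ and $s\le1/2$, the quantity $1-s-(1-s)^n$ is comparable to $\min(1,ns)$. Substituting $s=M^{-2}$, we see that the model is non-explosive if and only if
\begin{equation}\label{explosion}
\sum_{M=1}^\infty\frac1{M\mu(M)}=\infty,\qquad\text{where}\quad \mu(M)=\E\min(N,M^2).
\end{equation}
Integrating the tail of $N$ gives, for any $C_0\ge1$,
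\begin{equation}\label{tailmu}
\mu(M)\le C_0+3C_0\sum_{m=1}^Mm\,\Pm(N>C_0m^2).
\end{equation}

Even in an explosive model, each generation of $\cT(t)$ is finite. Assign arbitrary votes to the particles in generation $\ell$, and let the earlier generations vote by the rules. Let $V_\ell^-$ and $V_\ell^+$ be the smallest and the largest vote of the root over all such assignments. An assignment in generation $\ell+1$ induces one in generation $\ell$, so $V^-_\ell$ increases and $V^+_\ell$ decreases with $\ell$.

We call the model \emph{decisive} if, for all $g$, $t$ and $x$, almost surely $V_\ell^-=V_\ell^+$ for some $\ell$. The common value is the vote $V$ of the root. A non-explosive model is decisive, and $V$ is then the usual vote. This notion is a version of the root determining subtrees of~\cite{MSS}; see also~\cite{AB}.

Set $a_\ell(t,x)=\Pm_x(V_\ell^-=1)$ and $b_\ell(t,x)=\Pm_x(V_\ell^+=1)$, so that $a_0=0$ and $b_0=1$. Let $a_\infty\le b_\infty$ be their limits. The model is decisive exactly when $a_\infty=b_\infty$ for every $g$. To write a renewal equation, take uniform variables $\xi_i\in(0,1)$, independent of each other and of $N$, and put $Z_n(v)=\#\{i\le n:\xi_i\le v\}$. For $a\le b$, define
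\[
h^-(a,b)=\E\min_{Z_N(a)\le k\le Z_N(b)}\alpha_{kN},\qquad
h^+(a,b)=\E\max_{Z_N(a)\le k\le Z_N(b)}\alpha_{kN}.
\]
Since $h(v)=\E\,\alpha_{Z_N(v),N}$, we have
\begin{equation}\label{sandwich}
h^-(a,b)\le h(v)\le h^+(a,b)\qquad\text{for } a\le v\le b.
\end{equation}

Suppose that the root branches at a time $s<t$ and a position $y$. The pairs $(V_\ell^-,V_\ell^+)$ of its children are independent and distributed as $(\one(\xi_i\le a),\one(\xi_i\le b))$, with $a=a_\ell(t-s,y)$ and $b=b_\ell(t-s,y)$. The assignments in different subtrees can be chosen separately. Hence, the number of children voting $1$ can be any integer from $Z_N(a)$ to $Z_N(b)$, and
\begin{equation}\label{renewal}
a_{\ell+1}=\Phi[h^-(a_\ell,b_\ell)],\qquad b_{\ell+1}=\Phi[h^+(a_\ell,b_\ell)].
\end{equation}

By \eqref{sandwich} and \eqref{renewal}, if $a_\ell\le u\le b_\ell$, then $a_{\ell+1}\le\Phi[h(u)]\le b_{\ell+1}$. By induction, every solution lies between $a_\infty$ and $b_\infty$. If $a_\infty=b_\infty$, the same implication shows that this function is a solution. In a threshold model, $h^-(a,b)=h(a)$ and $h^+(a,b)=h(b)$, so passing to the limit in \eqref{renewal} shows that $a_\infty$ and $b_\infty$ are both solutions.

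Finally, suppose that $\Omega$ is continuous and non-decreasing on $[0,1]$, positive on $(0,1]$, and
\begin{equation}\label{Omega}
\beta\big(h^+(a,b)-h^-(a,b)\big)\le\Omega(b-a),\qquad\int_0^1\frac{d\delta}{\Omega(\delta)}=\infty.
\end{equation}
Let $y_0=1$ and $y_{\ell+1}(t)=\min\{1,\int_0^t\Omega(y_\ell(s))ds\}$. By \eqref{renewal} and induction, $b_\ell-a_\ell\le y_\ell(t)$. The functions $y_\ell$ decrease to a limit $y$ with $y(t)\le\int_0^t\Omega(y(s))ds$, and Osgood's lemma gives $y=0$. We collect these facts.

\begin{prop}\label{prop:vote}
Let $f$ be given by \eqref{nonlin}.
\begin{enumerate}
\item[(i)] If the model is decisive, then $u(t,x)=\Pm_x(V=1)$ is the unique solution to \eqref{pde}, on every time interval $[0,T]$.
\item[(ii)] For a threshold model, $a_\infty$ and $b_\infty$ are the minimal and the maximal solution. Thus, the model is decisive if and only if \eqref{pde} has a unique solution for every $g$.
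\item[(iii)] A model that satisfies \eqref{Omega} is decisive.
\end{enumerate}
\end{prop}

Conversely, suppose that the voting probability of a decisive model solves \eqref{pde}, with a continuous $f$, for all constant $g$. Differentiating at $t=0$ gives \eqref{nonlin}. So, a decisive model represents \eqref{pde} precisely when $f$ has that model.

\subsection{Bernstein coefficients of bounded polynomials}

We will need to know how many children it takes to implement a given polynomial. Estimates of this kind are classical in approximation theory, and we derive the one we use. Let $\cB_n\phi=\sum_k\phi(k/n)B_{k,n}$ be the Bernstein operator. For $m\le n$, it maps the polynomials of degree at most $m$ bijectively onto themselves. Thus, any such polynomial $Q$ equals $\cB_nq$, with $\deg q\le m$, and its coefficients in the basis $B_{k,n}$ are $q(k/n)$.

With $u=\sin^2(\theta/2)$, we have
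\[
\frac{d^2}{d\theta^2}\,q(u)=u(1-u)q''(u)+\Big(\frac12-u\Big)q'(u).
\]
Bernstein's inequality for trigonometric polynomials bounds the left side by $m^2\|q\|$, and Markov's inequality says that $\|q'\|\le2m^2\|q\|$; see \cite[Chapter 4]{DL}. Therefore, $\|u(1-u)q''\|\le2m^2\|q\|$. For $s$ between $u$ and $v$, we have $|v-s|/(s(1-s))\le|v-u|/(u(1-u))$. So, Taylor's formula gives
\[
|q(v)-q(u)-q'(u)(v-u)|\le2m^2\|q\|\frac{(v-u)^2}{u(1-u)}.
\]
Taking $v=Z_n(u)/n$ and averaging, we get $\|Q-q\|\le2m^2\|q\|/n$. If $n\ge4m^2$, this implies $\|q\|\le2\|Q\|$, and we arrive at the following.

\begin{lem}\label{lem:coef}
Let $Q$ be a polynomial of degree at most $m$, where $m\ge1$, and let $n\ge4m^2$. Then $Q=\sum_kc_kB_{k,n}$, with
\[
|c_k|\le2\|Q\|,\qquad |c_k-Q(k/n)|\le\frac{4m^2}{n}\|Q\|.
\]
In particular, if $Q>0$ on $[0,1]$, then all $c_k$ are positive for large $n$.
\end{lem}

\section{Voting schemes for non-polynomial nonlinearities}\label{sec:main}

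This section contains the main results. We construct decisive random outcome models in Section~\ref{sec:osgood} and non-explosive ones in Section~\ref{sec:finite}. Section~\ref{sec:threshold} deals with threshold models, and Section~\ref{sec:general} with nonlinearities that do not satisfy \eqref{zeros}.

\subsection{Decisive models for Lipschitz and Osgood nonlinearities}\label{sec:osgood}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,1]$, with $\omega(0)=0$ and $\omega(1)>0$. A function $\phi$ has modulus $\omega$ if $|\phi(u)-\phi(v)|\le\omega(|u-v|)$. In that case, Jensen's inequality gives, for $a\le b$,
\begin{equation}\label{jensen}
\E\max_{Z_n(a)\le k,l\le Z_n(b)}|\phi(k/n)-\phi(l/n)|\le\E\,\omega\Big(\frac{Z_n(b)-Z_n(a)}n\Big)\le\omega(b-a).
\end{equation}
In particular, $\cB_n\phi$ also has modulus $\omega$.

Let $f$ be admissible, with a modulus $\omega$ that satisfies Osgood's condition
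\begin{equation}\label{osgood}
\int_0^1\frac{d\delta}{\omega(\delta)}=\infty.
\end{equation}
As in~\cite{KO}, we subtract one rule at a time. The new point is to keep control of the moduli of the rules, and to make their rates decay so fast that \eqref{Omega} holds.

\subsubsection*{Subtracting one rule}

Let $\cC(\tau)$ be the set of continuous functions $R$ on $[0,1]$ such that $R(0)=0$, $R(1)=\tau$, and $cu\le R(u)\le\tau-c(1-u)$ for some $c>0$. Given $R\in\cC(\tau)$ and $0<\sigma<\tau$, put
\begin{equation}\label{clip}
\phi=\min\{(R-\sigma/2)_+,\ \tau-\sigma\}.
\end{equation}
We claim that $R-\cB_n\phi\in\cC(\sigma)$ for all large $n$.

First, the function
\[
R-\phi=\min(R,\sigma/2)+(R-\tau+\sigma/2)_+
\]
belongs to $\cC(\sigma)$, with some constant $c'>0$. Next, $\phi$ is constant on $[0,2\eta]$ and on $[1-2\eta,1]$, for some $\eta>0$. For $u$ within $\eta$ of an endpoint, Chebyshev's inequality gives
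\[
|\cB_n\phi(u)-\phi(u)|\le\frac{\tau u(1-u)}{n\eta^2},
\]
while on $[\eta,1-\eta]$ we have $\cB_n\phi\to\phi$ uniformly. Hence, $|\cB_n\phi-\phi|\le c'u(1-u)/2$ on $[0,1]$ for large $n$, which proves the claim.

\subsubsection*{Choosing the rates}

Set $\beta=\tau_0=K+1$, with $K$ as in \eqref{adm}, and $R_0=\beta u+f$. Then $R_0\in\cC(\tau_0)$. Since $\omega(\delta)\ge\omega(1)\delta$, we may multiply $\omega$ by a constant and assume that $R_0$ has modulus $\omega$. Using \eqref{osgood}, choose $1=\delta_0>\delta_1>\dots>0$, and then $\tau_1,\tau_2,\dots$, so that
\[
\int_{\delta_{j+1}}^{\delta_j}\frac{d\delta}{\omega(\delta)}\ge2^j,\qquad \tau_{j+1}=\min\{\tau_j/2,\ \omega(\delta_{j+1})\}.
\]
Given $R_j\in\cC(\tau_j)$, define $\phi_j$ by \eqref{clip} with $R=R_j$, $\tau=\tau_j$ and $\sigma=\tau_{j+1}$. Then choose $n_j\ge2$, larger than all the previous ones, so that
\[
R_{j+1}=R_j-\cB_{n_j}\phi_j\in\cC(\tau_{j+1}).
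\]

Let $r_j=\tau_j-\tau_{j+1}$. The function $P_j=\cB_{n_j}\phi_j/r_j$ is an $n_j$-rule, with coefficients $\phi_j(k/n_j)/r_j$. As $0\le R_j\le\tau_j\to0$, we have $\sum r_j=\beta$ and $\sum r_jP_j=R_0$. This is the representation \eqref{mix}.

The truncation \eqref{clip} and the operator $\cB_n$ preserve moduli. By induction, $R_j$ and $\phi_j$ have modulus $2^j\omega$. Since also $0\le\phi_j\le\tau_j$, we deduce from \eqref{jensen} that
\[
\beta\big(h^+(a,b)-h^-(a,b)\big)\le\Omega(b-a),\qquad\Omega(\delta)=\sum_{i\ge0}\min\{\tau_i,\ 2^i\omega(\delta)\}.
\]
For $\delta_{j+1}\le\delta\le\delta_j$, splitting this sum after $i=j$ gives
\[
\Omega(\delta)\le2^{j+1}\omega(\delta)+2\tau_{j+1}\le2^{j+2}\omega(\delta).
\]
Each of these intervals therefore contributes at least $1/4$ to the integral of $1/\Omega$. So \eqref{Omega} holds, and the model is decisive.

\subsubsection*{Necessity of Osgood's condition}

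Suppose that \eqref{osgood} fails. The function $f(u)=\min\{\omega(u),\omega(1)(1-u)\}$ is admissible and has modulus $\omega$. It equals $\omega$ near $0$, so the problem $u'=f(u)$, $u(0)=0$, has a non-zero solution with values in $[0,1]$. Thus, uniqueness fails for \eqref{pde} with $g=0$. By Proposition~\ref{prop:vote}(i), $f$ has no decisive model. This completes the proof of our first main result.

\begin{thm}\label{thm:osgood}
Let $\omega$ be a modulus. Every admissible nonlinearity with modulus $\omega$ has a decisive random outcome voting model if and only if \eqref{osgood} holds.

In particular, each Lipschitz $f$ with $f(0)=f(1)=0$ has a decisive random outcome voting model. For every Borel $g:\R^d\to[0,1]$, the solution to \eqref{pde} is then $u(t,x)=\Pm_x(V=1)$, for all $t>0$ and $x\in\R^d$.
\end{thm}

\subsection{Random outcome models on finite trees}\label{sec:finite}

The construction above gives no control of the numbers $n_j$. We now find out when the BBM can be non-explosive.

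\subsubsection*{A necessary condition}

Let $P$ be an $n$-rule and $\tilde P(\theta)=P(\sin^2(\theta/2))$. For complex $\theta$ with imaginary part $\eta$,
\[
|\tilde P(\theta)|\le\big(|\sin(\theta/2)|^2+|\cos(\theta/2)|^2\big)^n=\cosh^n\eta\le e^{n\eta^2/2}.
\]
Cauchy's estimate on discs of radius $n^{-1/2}$ gives $|\tilde P^{(4)}|\le Cn^2$ on $\R$. By Jackson's theorem \cite[Chapter 7]{DL}, $\tilde P$ is within $Cm^{-4}\sup_\R|\tilde P^{(4)}|$ of a trigonometric polynomial of degree at most $m$. The even part of that polynomial is an algebraic polynomial in $u$. Hence,
\[
E_m(P)\le C\min(1,n^2m^{-4}),\qquad \sum_{m=1}^MmE_m(P)\le C\min(n,M^2).
\]
Averaging over the offspring law in \eqref{nonlin}, we obtain $\Lambda_f(M)\le1+C\beta\mu(M)$. As $\mu\ge1$, we conclude from \eqref{explosion} that the nonlinearity of any non-explosive model satisfies \eqref{series}.

\subsubsection*{A model for the heat equation with room for perturbations}

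For $n\ge2$, consider the $n$-rule
\[
S_n=\sum_{k=0}^ns_{kn}B_{k,n},\qquad s_{kn}=\frac12\one(k\ge2)+\frac12\one(k\ge n-1).
\]
Its derivative is $\frac12n(n-1)\big[u(1-u)^{n-2}+u^{n-2}(1-u)\big]$. Summing two geometric series and integrating gives
\begin{equation}\label{soliton}
\sum_{n\ge2}\frac{S_n(u)}{n(n-1)}=u,\qquad\sum_{n\ge2}\frac1{n(n-1)}=1.
\end{equation}
This is a voting model for the heat equation. The identity behind it appears in bootstrap percolation~\cite{BGHJP}, and related ones appear in~\cite{MS}. It is useful here because $s_{kn}=1/2$ for all $2\le k\le n-2$, so these probabilities can be moved in either direction. The other four coefficients are unaffected by adding a polynomial with double zeros at $0$ and $1$, since its Bernstein coefficients with $k=0,1,n-1,n$ vanish.

\subsubsection*{Decomposing the nonlinearity}

Let $f$ be continuous, with $|f(u)|\le Ku(1-u)$. After rescaling, we may take $K=1$. We will expand $f$ into polynomials with double zeros at both endpoints. Writing $\cos\theta=1-2u$, set
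\[
F_j(u)=\Big(\frac{\sin(2^j\theta)}{2^j\sin\theta}\Big)^2,\qquad W_j=(1-F_j)^2,\qquad j\ge0.
\]
Then $F_j$ is a polynomial in $u$ of degree $2^{j+1}-2$, with $0\le F_j\le1$ and $F_j(0)=F_j(1)=1$. Thus, $W_j$ has degree at most $2^{j+2}$, takes values in $[0,1]$, and vanishes to second order at $0$ and $1$. Also, $W_0=0$. Since $\sin^2\theta=4u(1-u)$ and $1-W_j\le2F_j$, we have
\begin{equation}\label{cutoff}
\|(1-W_j)f\|\le\tfrac12\,4^{-j}.
\end{equation}

Let $m_j$ be the least integer $m\ge2^j$ with $E_m(f)\le4^{-j}$. This sequence is non-decreasing. Take a polynomial $Q_j$ of degree at most $m_j$ with $\|f-Q_j\|\le4^{-j}$. By \eqref{cutoff}, $\|f-W_jQ_j\|\le\frac32\,4^{-j}$, and therefore
\[
f=\sum_{j\ge0}D_j,\qquad D_j=W_{j+1}Q_{j+1}-W_jQ_j,
\]
with uniform convergence. We rewrite the terms as
\begin{equation}\label{factor}
D_j=W_{j+1}A_j+W_j\tilde A_j,\qquad A_j=Q_{j+1}-W_jQ_j,\qquad\tilde A_j=(W_{j+1}-1)Q_j.
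\end{equation}
Both $A_j$ and $\tilde A_j$ have degree at most $5m_{j+1}$. Comparing $Q_j$ and $Q_{j+1}$ with $f$, and using \eqref{cutoff}, we get
\[
\|A_j\|\le2\cdot4^{-j},\qquad\|\tilde A_j\|\le2\cdot4^{-j}.
\]

\subsubsection*{Assembling the model}

Let $I_j$ be the set of integers $n$ with $4^{j+5}<n\le4^{j+6}$, and define
\[
P_n=S_n\quad\text{for } 2\le n\le4^5,\qquad P_n=S_n+\frac{4^j}{32}D_j\quad\text{for } n\in I_j.
\]
We claim that, for $n\in I_j$, the polynomial $P_n$ is an $(n+n')$-rule, with $n'=100m_{j+1}^2$.

By Lemma~\ref{lem:coef}, the coefficients $w_k$ and $\tilde w_k$ of $W_{j+1}$ and $W_j$ in the basis $B_{k,n}$ are bounded by $2$. They vanish for $k=0,1,n-1,n$. By the same lemma, the coefficients $c_l$ and $\tilde c_l$ of $A_j$ and $\tilde A_j$ in the basis $B_{l,n'}$ are bounded by $4^{1-j}$. It follows from \eqref{factor} that
\[
P_n=\sum_{k,l}\lambda_{kl}B_{k,n}B_{l,n'},\qquad\lambda_{kl}=s_{kn}+\frac{4^j}{32}(w_kc_l+\tilde w_k\tilde c_l).
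\]
The correction to $s_{kn}$ is at most $1/2$ in absolute value, and is zero unless $s_{kn}=1/2$. Hence, $\lambda_{kl}\in[0,1]$, $\lambda_{00}=0$ and $\lambda_{nn'}=1$. Since
\[
B_{k,n}B_{l,n'}=\binom nk\binom{n'}l\binom{n+n'}{k+l}^{-1}B_{k+l,n+n'},
\]
the coefficient of $B_{i,n+n'}$ in $P_n$ is a hypergeometric average of the $\lambda_{kl}$ with $k+l=i$. This proves the claim.

The weights $1/(n(n-1))$ add up to $3\cdot4^{-j-6}$ on $I_j$. By \eqref{soliton},
\[
\sum_{n\ge2}\frac{P_n(u)-u}{n(n-1)}=\frac3{2^{17}}\sum_{j\ge0}D_j(u)=\frac3{2^{17}}f(u).
\]
So, $f$ has a model with $\beta=2^{17}/3$, in which the rule $P_n$ is used with probability $1/(n(n-1))$.

It remains to count the children. Put $C_0=4^5+100$. The rules with $n\le4^5$ use at most $C_0$ children, and those with $n\in I_j$ use at most $C_0m_{j+1}^2$. If $m_{j+1}>m\ge1$, then either $m<2^{j+1}$ or $E_m(f)>4^{-j-1}$. In both cases, $4^{-j-1}<\max\{m^{-2},E_m(f)\}$. Summing a geometric series gives
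\[
\Pm(N>C_0m^2)\le\sum_{j:\ m_{j+1}>m}3\cdot4^{-j-6}\le\max\{m^{-2},E_m(f)\}.
\]
By \eqref{tailmu}, we conclude that
\begin{equation}\label{mubound}
\mu(M)\le C\big(\Lambda_f(M)+\log_2M\big).
\end{equation}

The logarithm does not affect the divergence of the series. Indeed, let $\Lambda\ge1$ be non-decreasing. By two applications of the Cauchy condensation test, $\sum1/(M\Lambda(M))$ diverges if and only if $\sum x_i$ does, where $x_i=2^i/\Lambda(2^{2^i})$. Adding $\log_2M$ to $\Lambda$ replaces $x_i$ by $x_i/(1+x_i)$, which preserves divergence. Thus, \eqref{series} and \eqref{mubound} imply \eqref{explosion}.

If $f\in C^{1,1}$ satisfies \eqref{zeros}, the extra $n'$ children are not needed. Jackson's theorem for algebraic polynomials \cite[Chapter 7]{DL} says that
\begin{equation}\label{jackson}
E_m(\phi)=O(m^{-k-1})\qquad\text{for }\phi\in C^{k,1}.
\end{equation}
So \eqref{series} holds, and after a further rescaling we have $m_j=2^j$. Then $\deg D_j\le2^{j+4}$ and $\|D_j\|\le4^{1-j}$. For $n\in I_j$, Lemma~\ref{lem:coef} bounds the coefficients of $4^jD_j/32$ in the basis $B_{k,n}$ by $1/4$. As $D_j$ has double zeros at the endpoints, $P_n$ is itself an $n$-rule. Altogether, we obtain the criterion announced in the introduction.

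\begin{thm}\label{thm:finite}
Let $f$ be continuous, with $|f(u)|\le Ku(1-u)$ for some $K$. This includes all Lipschitz $f$ with $f(0)=f(1)=0$. Then $f$ has a non-explosive random outcome voting model if and only if \eqref{series} holds.

Every $f\in C^{1,1}$ with $f(0)=f(1)=0$ has such a model, with the offspring law $p_n=1/(n(n-1))$, $n\ge2$.
\end{thm}

\subsection{Random threshold models}\label{sec:threshold}

The derivative of a rule $P=\sum\alpha_kB_{k,n}$ is
\begin{equation}\label{deriv}
P'=n\sum_{k=0}^{n-1}(\alpha_{k+1}-\alpha_k)B_{k,n-1}.
\end{equation}
Thus, the monotone $n$-rules are exactly the functions $\int_0^u\rho$, where $\rho$ has integral one and non-negative coefficients in the basis $B_{k,n-1}$.

If $f$ has a threshold model, then, by monotone convergence, $h$ is the integral of a series of non-negative polynomials. The sum of such a series is lower semicontinuous. So $f$ is absolutely continuous, and $f'$ agrees almost everywhere with a lower semicontinuous function $\phi:[0,1]\to(-\infty,\infty]$.

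Conversely, suppose that $f$ has this property and satisfies \eqref{zeros}. As $\phi$ is bounded below, we may choose $\beta>0$ with $\phi+\beta\ge1$. Then $\phi+\beta$ is the increasing limit of continuous functions $\psi_j\ge1$, $j\ge1$. Put $q_0=0$, and choose polynomials $q_j$ with
\[
\psi_j-2^{-j}<q_j<\psi_j-2^{-j-1}\qquad\text{on }[0,1].
\]
The polynomials $\rho_j=q_j-q_{j-1}$ are strictly positive on $[0,1]$, and they sum to $\phi+\beta$. Let $r_j=\int_0^1\rho_j$. By Lemma~\ref{lem:coef}, $P_j=r_j^{-1}\int_0^u\rho_j$ is a monotone $n_j$-rule for some $n_j\ge2$. We have $\sum r_jP_j=f+\beta u$ and $\sum r_j=\beta$, so \eqref{mix} holds. Together with Proposition~\ref{prop:vote}(ii), this gives a complete description.

\begin{thm}\label{thm:threshold}
A function $f$ has a random threshold voting model if and only if it is absolutely continuous, $f(0)=f(1)=0$, and $f'$ agrees almost everywhere with a lower semicontinuous function $[0,1]\to(-\infty,\infty]$.

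Any such model is decisive if and only if \eqref{pde} has a unique solution for every $g$. In particular, it is decisive when $f$ is Lipschitz.
\end{thm}

\subsubsection*{Threshold models on finite trees}

Let $f\in C^1$ satisfy \eqref{zeros}, and rescale it so that $\|f'\|\le1$. For $j\ge0$, let $m_j$ now be the least $m\ge1$ with $E_m(f')\le2^{-j}$. Take a best approximation to $f'$ of degree at most $m_j$, subtract its mean, and call the result $q_j$. Since $f'$ has mean zero, $\|f'-q_j\|\le2^{1-j}$.

Put $q_{-1}=0$ and $\rho_j=q_j-q_{j-1}$. Then $\|\rho_j\|\le6\cdot2^{-j}$ and $\sum\rho_j=f'$. With $r_j=12\cdot2^{-j}$, Lemma~\ref{lem:coef} shows that $1+\rho_j/r_j$ has non-negative Bernstein coefficients in degree $4m_j^2$. Hence,
\[
P_j(u)=\int_0^u\Big(1+\frac{\rho_j(v)}{r_j}\Big)dv
\]
is a monotone $(4m_j^2+1)$-rule, and \eqref{mix} holds with $\beta=24$. If $4m_j^2+1>5m^2$ and $m\ge1$, then $m_j>m$, so that $2^{-j}<E_m(f')$. Summing over these $j$ gives $\Pm(N>5m^2)\le E_m(f')$. In view of \eqref{explosion}, \eqref{tailmu} and \eqref{jackson}, we have the following.

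\begin{thm}\label{thm:threshfinite}
Every $f\in C^1$ with $f(0)=f(1)=0$ has a random threshold voting model with $\Pm(N>5m^2)\le CE_m(f')$ for all $m\ge1$, where $C$ depends on $f$. It is non-explosive if \eqref{series} holds with $f'$ in place of $f$, and in particular if $f\in C^{2,1}$. If $f\in C^\infty$, then all moments of $N$ are finite.
\end{thm}

\subsection{Nonlinearities that do not vanish at the endpoints}\label{sec:general}

For polynomials that violate \eqref{zeros}, \cite[Theorem 3.4]{AHR} replaces the votes by real numbers computed recursively on the tree. For bounded solutions, ordinary votes are enough, and $f$ need not be a polynomial.

Let $f$ be locally Lipschitz on $\R$, and let $u$ be a bounded real-valued function on $[0,T]\times\R^d$ that satisfies Duhamel's formula for \eqref{pde}. Put $u_-=\inf u-1$ and $u_+=\sup u+1$. Take a smooth function $\chi$ that equals $1$ on the range of $u$ and vanishes at $u_\pm$. Then $v=(u-u_-)/(u_+-u_-)$ takes values in $[0,1]$ and solves \eqref{pde} with the nonlinearity
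\[
\tilde f(v)=\frac{(\chi f)\big(u_-+(u_+-u_-)v\big)}{u_+-u_-}.
\]
This function satisfies \eqref{zeros} and is as smooth as $f$. The previous theorems and Proposition~\ref{prop:vote}(i) now yield our last representation.

\begin{thm}\label{thm:general}
For $f$ and $u$ as above, there is a decisive voting model such that
\[
u(t,x)=u_-+(u_+-u_-)\Pm_x(V=1),\qquad0<t\le T,
\]
where a particle alive at time $t$ at a position $y$ votes $1$ with probability $(g(y)-u_-)/(u_+-u_-)$. The model can be chosen non-explosive if $f'$ is locally Lipschitz.
\end{thm}

\section{Examples and counterexamples}\label{sec:examples}

In this section, we apply the theorems to \eqref{comb} and show that their hypotheses are sharp. We will use the second difference $\cD_\eta\phi(u)=\phi(u+\eta)-2\phi(u)+\phi(u-\eta)$. Direct differentiation gives
\[
u^2(1-u)^2B_{k,n}''=\big[(k-nu)^2-k(1-u)^2-(n-k)u^2\big]B_{k,n},
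\]
so that
\begin{equation}\label{second}
u^2(1-u)^2|B_{k,n}''|\le\big[(k-nu)^2+n\big]B_{k,n}.
\end{equation}

\subsubsection*{The ignition and Arrhenius nonlinearities}

The Arrhenius nonlinearity is smooth on $[0,1]$. By Theorem~\ref{thm:threshfinite}, it has a threshold model whose offspring law has all moments. The ignition nonlinearity is piecewise $C^1$. Defining $f'$ at $u_0$ as the smaller one-sided limit makes it lower semicontinuous, so Theorem~\ref{thm:threshold} provides a decisive threshold model.

On the other hand, summing \eqref{second} over $k$ shows that every $n$-rule satisfies $u^2(1-u)^2|P''|\le2n$. For a fixed $u_0\in(0,1)$ and small $\eta$, this gives $|\cD_\eta P(u_0)|\le C\min(1,n\eta^2)$. Hence, in any model,
\begin{equation}\label{lower}
M^2|\cD_{1/M}f(u_0)|\le C\beta\mu(M)\qquad\text{for large }M.
\end{equation}
For the ignition nonlinearity, the left side is of order $M$. By \eqref{explosion}, all of its voting models are explosive. Infinite trees are thus unavoidable in Theorem~\ref{thm:osgood}.

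\subsubsection*{The critical H\"older classes}

Let $0<\gamma<1$. The function $f(u)=u(1-u)|u-1/2|^{1+\gamma}$ is in $C^{1,\gamma}$. Taking $u_0=1/2$ in \eqref{lower} gives $\mu(M)\ge cM^{1-\gamma}$. So, it has no non-explosive model, and $C^{1,1}$ cannot be replaced by $C^{1,\gamma}$ in Theorem~\ref{thm:finite}.

Threshold models need one more derivative. The function $(n+1)B_{k,n}$ is a Beta density. Its mean is within $1/n$ of $k/n$, and its variance is at most $1/(4n)$. Integrating \eqref{second}, we get
\[
\int_0^1u^2(1-u)^2|B_{k,n}''|\,du\le\frac{n/4+1+n}{n+1}\le2.
\]
By \eqref{deriv}, a monotone $n$-rule therefore satisfies $\int_0^1|P'|=1$ and $\int_{1/8}^{7/8}|P'''|\le Cn$. It follows that, in any threshold model,
\begin{equation}\label{lower2}
M^2\int_{1/4}^{3/4}|\cD_{1/M}f'(u)|\,du\le C\beta\mu(M),\qquad M\ge8.
\end{equation}
Now take the $C^{2,\gamma}$ function
\[
f(u)=\sum_{i\ge2}2^{-(2+\gamma)i}\sin(2^i\pi u).
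\]
The functions $\cos(2^i\pi u)$, $i\ge2$, are orthogonal on $[1/4,3/4]$, and $\cD_{2^{-j}}$ multiplies the $j$-th one by $-4$. Testing against that function shows that, for $M=2^j$, the integral in \eqref{lower2} is at least $\pi2^{-(1+\gamma)j}$. Thus, $\mu(2^j)\ge c2^{(1-\gamma)j}$, and every threshold model for $f$ is explosive. So, $C^{2,1}$ cannot be replaced by $C^{2,\gamma}$ in Theorem~\ref{thm:threshfinite}. This $f$ does have a non-explosive random outcome model, by Theorem~\ref{thm:finite}.

\subsubsection*{A Lipschitz nonlinearity without a threshold model}

Let $G\subset[0,1]$ be a closed, nowhere dense set of measure $|G|>0$, and put
\[
f(u)=|G\cap[0,u]|-|G|u.
\]
If $\phi$ were a lower semicontinuous version of $f'=\one_G-|G|$, the set $\{\phi>-|G|\}$ would be open and non-empty. It would then contain an interval disjoint from $G$. On that interval $\phi=-|G|$ almost everywhere, which is a contradiction. Hence, $f$ has no threshold model at all, although it has a decisive random outcome model.

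\subsubsection*{The endpoint assumption in the criterion for finite trees}

Condition \eqref{series} is necessary for every $f$. We finish by showing that its sufficiency does require an assumption at the endpoints. Consider the admissible function
\[
f(u)=u(1-u)\,\psi\big(\log(e/u)\big),\qquad\psi(z)=\sqrt z\,(1+\sin\sqrt z).
\]
As $\psi'$ and $\psi''$ are bounded for $z\ge1$, so is $u(1-u)f''$. The weighted Jackson inequality $E_m(f)\le Cm^{-2}\|u(1-u)f''\|$, valid for $m>2$ \cite[Theorems 2.1.1 and 7.2.1]{DT}, shows that \eqref{series} holds.

For an $n$-rule $P$, we have $\|P''\|\le2n^2$, so the derivative of $P(u)/u$ is bounded by $n^2$. Since also $0\le P\le1$, we get
\[
\frac{P(u)}u-\frac{P(v)}v\le\min\Big(n^2u,\frac1u\Big),\qquad0<v\le u.
\]
The zeros of $f$ accumulate at $0$, so we may take $v$ to be one of them. In any model for $f$, this gives $f(u)/u^2\le\beta\,\E\min(N^2,u^{-2})$. Integrating over $[M^{-2},1]$, we obtain
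\[
c(\log M)^{3/2}\le\int_{M^{-2}}^1\frac{f(u)}{u^2}\,du\le2\beta\mu(M)\qquad\text{for large }M.
\]
By \eqref{explosion}, every voting model for this non-Lipschitz nonlinearity is explosive.

\end{document}
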